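# RESIDUES AND THE TORELLI THEOREM FOR ARRANGEMENTS OF HYPERPLANES

Claude

*Autonomous unpublished manuscript*

## Introduction.

Let $\mathcal H$ be a set of $m$ hyperplanes in general position in the complex projective space $P^n$. The 1-forms with logarithmic poles along $\mathcal H$ make up a vector bundle $E(\mathcal H)$ of rank $n$. Dolgachev and Kapranov ([DK], Theorem 7.2) proved for $m\ge 2n+3$ that two different arrangements can have isomorphic bundles only if all their hyperplanes osculate one rational normal curve. The common bundle is then the Schwarzenberger bundle [S] of this curve. Their proof passes through jumping lines, quadrics of rank at most 4 and Castelnuovo's lemma.

The purpose of this paper is to derive this theorem directly from the definition of $E(\mathcal H)$. We prove it for all $m\ge n+3$ (Theorem 3.1), which is the largest possible range when $n\geq 2$.

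The extension to this range is due to Vallès [V1]. He recovered the members of $\mathcal H$ as *unstable hyperplanes*, that is, hyperplanes $G$ admitting a non-zero homomorphism $E(\mathcal H)\to\mathcal O_G$. The same idea was developed by Ancona and Ottaviani [AO], and we borrow it from these authors. Their proofs rest on the structure theory of Steiner bundles and their elementary transformations. Lazarsfeld and Sheridan [LS] gave another proof, using a spectral sequence and Green's theorem on the Koszul cohomology of finite sets.

The argument closest to ours is that of Faenzi, Matei and Vallès [FMV], which extends a proof of Vallès in the plane [V2] and applies also to arrangements not in general position. Using derived direct images on the incidence variety, they show that an extra unstable hyperplane forces the dual points into the rank one locus of a $2\times n$ matrix of linear forms. They then describe this locus by the Kronecker–Weierstrass normal form.

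Our observation is that general position makes all these tools unnecessary. Take $n+1$ of the hyperplanes as coordinate hyperplanes, and let $(a_{ij})$ be the matrix of coefficients of the others. A homomorphism $E(\mathcal H)\to\mathcal O_G$ sends global logarithmic forms to constants. Applied to the identity $d(\sum a_{ij}x_j)=\sum a_{ij}dx_j$, it gives
$$a_{ij}(c_j-c_i)=b_ig_j,$$
where the $g_j$ are the coefficients of $G$ and the $b$'s and $c$'s are constants. One division shows that the vectors $(1/a_{ij})_j$ and $(1/g_j)_j$ represent collinear points. This is the classical description of a rational normal curve through the coordinate points.

We recall that description in §1 and identify the Schwarzenberger bundle in §2. The statements in these two sections are known, and we include their proofs. The computation above is carried out in §3. We use no resolution of $E(\mathcal H)$, no higher cohomology, no induction and no result of the papers just discussed.

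## §1. Arrangements and Veronese curves.

**1.1.** Let $P^n=P(V)$ be the space of lines in a complex vector space $V$ of dimension $n+1\ge2$. By an *arrangement* we mean a set $\mathcal H$ of $m\ge n+1$ hyperplanes in general position: any $n+1$ of their equations $f_0,\dots,f_{m-1}\in V^*$ are linearly independent.

Write $S_k$ for the space of binary forms of degree $k$. A *Veronese curve*, or rational normal curve, is the curve $C\subset P^n$ of $n$-th powers of linear forms under some identification $V\cong S_n$. Its osculating hyperplanes are
$$\Pi_z=\{p\in S_n:\ p(z)=0\},\qquad z\in P^1,$$
since $\Pi_z$ meets $C$ at a single point, with multiplicity $n$.

**1.2.** Suppose that $m\ge n+3$. Take $x_j=f_j$, $0\le j\le n$, as coordinates and write the remaining equations as
$$f_i=\sum_{j=0}^n a_{ij}x_j,\qquad n<i<m.$$
The matrix $(a_{ij})$ has at least two rows. *All its entries and all its $2\times2$ minors are non-zero*, because each of them is, up to sign, the determinant of $n+1$ of the forms $f_0,\dots,f_{m-1}$.

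For a linear form $g=\sum g_jx_j$ with no zero coefficient, put
$$\sigma(g)=(1/g_0,\dots,1/g_n)\in\mathbf C^{n+1}.$$
The vectors $\sigma(f_{n+1})$ and $\sigma(f_{n+2})$ are not proportional. Let $L$ be the 2-dimensional space which they span.

The following lemma is classical, cf. [H], Lecture 1. In coding theory it appears as the description of Reed–Solomon codes by Cauchy matrices [RS].

**1.3. Lemma.** *There is a Veronese curve $C$ which is osculated by the coordinate hyperplanes and by every hyperplane $\{g=0\}$ such that $\sigma(g)$ is defined and lies in $L$.*

*Proof:* By n.1.2, no two of the binary linear forms
$$\ell_j(s,t)=\frac{s}{a_{n+1,j}}+\frac{t}{a_{n+2,j}},\qquad 0\le j\le n,$$
are proportional. Put $e_j=\prod_{k\ne j}\ell_k$. At the root of $\ell_j$, the form $e_j$ is the only one of $e_0,\dots,e_n$ which does not vanish. So these forms are a basis of $S_n$, and the identification $x\mapsto p_x=\sum x_je_j$ defines a Veronese curve $C$.

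If $z$ is the root of $\ell_j$, then $\Pi_z=\{x_j=0\}$. If $\sigma(g)\in L$, there is $z\in\mathbf C^2$ with $\ell_j(z)=1/g_j$ for all $j$. Then $p_x(z)=g(x)/(g_0\cdots g_n)$, so $\Pi_z=\{g=0\}$. ∎

## §2. Logarithmic bundles and Schwarzenberger bundles.

**2.1.** We recall the definition of $E(\mathcal H)=\Omega^1_{P^n}(\log\mathcal H)$ from [De]. If $y_1,\dots,y_n$ are local coordinates in which the union of the hyperplanes has equation $y_1\cdots y_r=0$, then $E(\mathcal H)$ has the local basis
$$d\log y_1,\dots,d\log y_r,\ dy_{r+1},\dots,dy_n.$$
For each $H\in\mathcal H$ there is a surjective *residue* homomorphism $E(\mathcal H)\to\mathcal O_H$. Where $H=\{y_1=0\}$, it takes a form to the restriction to $H$ of the coefficient of $d\log y_1$.

*The bundle $E(\mathcal H)$ is generated by the global sections*
$$\omega_i=d\log(f_i/f_0),\qquad 0\le i<m.$$
Indeed, at most $n$ of the $f_i$ vanish at a given point. Choose $n+1$ of the $f_i$, including all those which vanish there. One of the chosen forms, say $f_k$, does not vanish at the point. The ratios $f_i/f_k$ of the other $n$ to $f_k$ are affine coordinates, and their logarithmic differentials $\omega_i-\omega_k$ are a local basis of $E(\mathcal H)$.

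**2.2.** Let $C$ be the Veronese curve given by $V\cong S_n$, and let $m\ge n+2$. The *Schwarzenberger bundle* $E(C,m)$ is the cokernel of the multiplication map
$$S_{m-n-2}\otimes\mathcal O(-1)\longrightarrow S_{m-2}\otimes\mathcal O.\tag{2.1}$$
Its fiber at $p$ is $S_{m-2}/pS_{m-n-2}$, as in [DK], n.6.1, so its rank is $n$.

The next statement is Theorem 6.4 of [DK]. The map in the proof is also theirs, written here by means of Lagrange interpolation. We finish by comparing ranks, so that no resolution of $E(\mathcal H)$ is needed.

**2.3. Proposition.** *If $m\ge n+2$ and all the hyperplanes of $\mathcal H$ osculate $C$, then $E(\mathcal H)\cong E(C,m)$.*

*Proof:* Let the hyperplanes be $\Pi_{z_i}$. Choose an affine coordinate on $P^1$ in which all the $z_i$ are finite. Then $S_k$ becomes the space of polynomials of degree $\le k$, and we may take $f_i(p)=p(z_i)$. Put $w_i=\prod_{k\ne i}(z_i-z_k)^{-1}$. The coefficient of degree $m-1$ in Lagrange's interpolation formula gives
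$$\sum_i w_iq(z_i)=0\qquad\text{for all } q\in S_{m-2}.\tag{2.2}$$
The map $q\mapsto(w_iq(z_i))_i$ is injective on $S_{m-2}$. By counting dimensions, its image consists of all vectors in $\mathbf C^m$ with sum zero. Hence every $\omega_i$ occurs among the forms
$$\omega(q)=\sum_i w_iq(z_i)\,\omega_i=\sum_i w_iq(z_i)\,\frac{df_i}{f_i}.$$
By n.2.1, the map $q\mapsto\omega(q)$ defines a surjection $S_{m-2}\otimes\mathcal O\to E(\mathcal H)$.

Let $p\in S_n$ lie on none of the hyperplanes, and let $r\in S_{m-n-2}$. The value of $\omega(pr)$ at $p$ on the tangent vector represented by $v\in S_n$ is
$$\sum_i w_i\,p(z_i)r(z_i)\,\frac{v(z_i)}{p(z_i)}=\sum_i w_i\,(rv)(z_i)=0,$$
by (2.2). So the composition of (2.1) with our surjection vanishes on a dense open set, and therefore everywhere. We obtain a surjection $E(C,m)\to E(\mathcal H)$. It is an isomorphism, since both bundles have rank $n$. ∎

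## §3. The Torelli theorem.

**3.1. Theorem.** *Let $\mathcal H$ and $\mathcal H'$ be arrangements of $m\ge n+3$ hyperplanes in general position in $P^n$, with $E(\mathcal H)\cong E(\mathcal H')$. Then either*

1) *$\mathcal H=\mathcal H'$; or*

2) *all the hyperplanes of $\mathcal H$ and $\mathcal H'$ osculate one Veronese curve $C$, and both bundles are isomorphic to $E(C,m)$.*

We keep the notation of n.1.2 for $\mathcal H$. The theorem will follow from the next fact.

**3.2. Proposition.** *Let $G=\{g=0\}$, $g=\sum g_jx_j$, be a hyperplane which does not belong to $\mathcal H$. Suppose that there is a non-zero homomorphism $\rho:E(\mathcal H)\to\mathcal O_G$. Then all $g_j$ are non-zero, and $L$ contains $\sigma(g)$ and all the $\sigma(f_i)$, $i>n$.*

*Proof:* Each $c_i=\rho(\omega_i)$ is a regular function on the projective space $G$, hence a constant. We have $c_0=0$, and by n.2.1 not all the $c_i$ are zero. For $i>n$ there is an identity between sections of $E(\mathcal H)(1)$:
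$$\sum_{j=0}^n a_{ij}x_j(\omega_j-\omega_i)=\sum_{j=0}^n a_{ij}x_j\Big(\frac{dx_j}{x_j}-\frac{df_i}{f_i}\Big)=df_i-df_i=0.\tag{3.1}$$
Applying $\rho$, we see that the linear form $\sum_j a_{ij}(c_j-c_i)x_j$ vanishes on $G$. So it equals $b_ig$ for some constant $b_i$:
$$a_{ij}(c_j-c_i)=b_ig_j,\qquad 0\le j\le n<i<m.\tag{3.2}$$

*No $b_i$ is zero.* Otherwise (3.2) gives $c_0=\dots=c_n$, so these constants all vanish. Then (3.2) says that $-c_kf_k=b_kg$ for every $k>n$. Since $G\notin\mathcal H$, the remaining $c_k$ vanish too, a contradiction.

*No $g_k$ is zero.* Otherwise (3.2) gives $c_i=c_k$ for all $i>n$. Since $G$ is not a coordinate hyperplane, there are at least two indices $j$ with $g_j\ne0$. For each of them $a_{ij}(c_j-c_k)=b_ig_j\ne0$, so the $j$-th column of $(a_{ij})$ is proportional to the column $(b_i)$. This makes a $2\times2$ minor vanish, contrary to n.1.2.

We can now divide (3.2) by $a_{ij}g_j$. With $u=(c_0/g_0,\dots,c_n/g_n)$, the result is
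$$b_i\,\sigma(f_i)=u-c_i\,\sigma(g),\qquad i>n.$$
Thus the span of $u$ and $\sigma(g)$ contains all the $\sigma(f_i)$, $i>n$. In particular it contains $L$. Having dimension at most 2, it equals $L$. ∎

**3.3.** *Proof of Theorem 3.1:* Let $C$ be the curve constructed from $\mathcal H$ in Lemma 1.3. If $\mathcal H\ne\mathcal H'$, then $\mathcal H'\setminus\mathcal H$ is not empty. For any $G$ in this set, the residue along $G$ gives a non-zero homomorphism
$$E(\mathcal H)\cong E(\mathcal H')\longrightarrow\mathcal O_G.$$
By Proposition 3.2 and Lemma 1.3, the hyperplane $G$ and all the hyperplanes of $\mathcal H$ osculate $C$. Since $C$ does not depend on $G$, it is osculated by every member of $\mathcal H\cup\mathcal H'$. By Proposition 2.3, both bundles are isomorphic to $E(C,m)$. ∎

**3.4.** Let us locate this computation in the earlier proofs. The identities (3.1) are the relations in the Steiner resolution of [DK], Theorem 3.5. We need only that they hold, not that they generate all the relations. The equations (3.2) are the linear criterion for instability of [AO], §3, written for these particular relations. They can also be read as the determinantal condition of [FMV]. With members of $\mathcal H$ as coordinate hyperplanes, that condition is already in diagonal form, which is why division can replace the Kronecker–Weierstrass theory.

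**3.5.** For $n\ge2$ the bound $m\ge n+3$ cannot be lowered. Any arrangement of $n+2$ hyperplanes osculates some Veronese curve, as one sees by adding a general hyperplane and applying Lemma 1.3. By Proposition 2.3 its bundle is $(V\otimes\mathcal O)/\mathcal O(-1)$, which does not depend on the arrangement. Now take two such arrangements whose union contains three distinct hyperplanes of one pencil. They osculate no common Veronese curve, because the evaluations at three distinct points of $P^1$ are linearly independent on $S_n$.

## References.

[AO] V. Ancona, G. Ottaviani, Unstable hyperplanes for Steiner bundles and multidimensional matrices, *Adv. Geom.*, **1** (2001), 165–192.

[De] P. Deligne, Théorie de Hodge II, *Publ. Math. IHES*, **40** (1971), 5–57.

[DK] I. Dolgachev, M. Kapranov, Arrangements of hyperplanes and vector bundles on $P^n$, *Duke Math. J.*, **71** (1993), 633–664. (Statement numbers refer to the arXiv version of October 1992.)

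[FMV] D. Faenzi, D. Matei, J. Vallès, Hyperplane arrangements of Torelli type, *Compositio Math.*, **149** (2013), 309–332.

[H] J. Harris, Algebraic geometry: a first course (Graduate Texts in Math., **133**), Springer-Verlag, 1992.

[LS] R. Lazarsfeld, J. Sheridan, Torelli theorems for some Steiner bundles, arXiv:2208.13824.

[RS] R. M. Roth, G. Seroussi, On generator matrices of MDS codes, *IEEE Trans. Inform. Theory*, **31** (1985), 826–830.

[S] R. L. E. Schwarzenberger, Vector bundles on the projective plane, *Proc. London Math. Soc.*, **11** (1961), 623–640.

[V1] J. Vallès, Nombre maximal d'hyperplans instables pour un fibré de Steiner, *Math. Z.*, **233** (2000), 507–514.

[V2] J. Vallès, Fibrés de Schwarzenberger et fibrés logarithmiques généralisés, arXiv:0810.1603.
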